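\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Hs}[1]{\widetilde H^{s}(#1)}
\newcommand{\Es}{\mathcal E}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\enspace}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em,itemsep=3pt}
\title[Vanishing fractional gaps on convex domains]{Vanishing fundamental gaps of higher-order fractional Laplacians on convex domains}
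\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We consider the fundamental gap $\Gamma_s(\Omega)=\lambda_{2,s}(\Omega)-\lambda_{1,s}(\Omega)$ of the restricted Dirichlet fractional Laplacian on convex domains. It is positive for $0<s<1$, and at least $3\pi^2/(\operatorname{diam}\Omega)^2$ for $s=1$. We prove that it can vanish for orders arbitrarily close to one. For every $1<s<2$, and more generally for every noninteger $s$ with odd integer part, each $\R^d$ with $d\ge3$ contains a smooth, uniformly convex, centrally symmetric domain with
\[
\lambda_{1,s}(\Omega)=\lambda_{2,s}(\Omega).
\]
For the same orders, we show that the Brunn--Minkowski inequality for $\lambda_{1,s}$ fails in every dimension $d\ge2$. The proofs extend Chen's thin-domain reduction to $s>1$ and to the far tail of the ground state, where the effective equation acquires a source term. Finally, for $0<s<1$ and $d\ge3$, we show that the conjectured gap estimate in $\R^d$ would imply the Brunn--Minkowski inequality in $\R^{d-1}$. We do not settle that conjecture.
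\end{abstract}

\maketitle

\section{Introduction and main results}

Let $s>0$, and let $\Omega\subset\R^d$ be bounded and open. The restricted Dirichlet fractional Laplacian $(-\Delta)^s$ on $\Omega$ is defined by the form
\[
\Es[u]=\int_{\R^d}|\xi|^{2s}|\wh u(\xi)|^2\dd\xi,
\qquad
u\in\Hs{\Omega}:=\{u\in H^s(\R^d):u=0\text{ a.e. outside }\Omega\},
\]
where the Fourier transform is unitary. We write $\lambda_{1,s}(\Omega)\le\lambda_{2,s}(\Omega)\le\cdots$ for its eigenvalues, repeated according to multiplicity, and $\Gamma_s(\Omega)=\lambda_{2,s}(\Omega)-\lambda_{1,s}(\Omega)$ for its fundamental gap.

By the theorem of Andrews and Clutterbuck \cite{AC}, a convex domain of diameter $D$ satisfies $\Gamma_1(\Omega)\ge3\pi^2/D^2$. The fractional gap problem asks what remains of this theorem when the order changes. For $s<1$ the gap is always positive, and one asks how fast it deteriorates on thin domains. We show that for $1<s<2$ and $d\ge3$ convexity does not even keep the gap positive. In this range there is therefore no positive lower bound in terms of the diameter, inradius, volume, curvature, or any other geometric data.

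\subsection{Earlier gap estimates and higher-order operators}

The classical theory rests on the work of Brascamp and Lieb \cite{BL}. They proved that the ground state of a convex domain is log-concave, and that
\begin{equation}\label{eq:BM}
\lambda_{1,s}(K+K')^{-1/(2s)}\ge\lambda_{1,s}(K)^{-1/(2s)}+\lambda_{1,s}(K')^{-1/(2s)}
\end{equation}
holds for $s=1$ and convex $K,K'$. We call \eqref{eq:BM} the Brunn--Minkowski inequality. A quantitative form of the gap theorem was obtained by Amato, Bucur and Fragal\`a \cite{ABF}. Arbitrarily small normalized gaps occur for convex domains in hyperbolic space \cite{Bourni} and for the $p$-Laplacian with $p<2$ \cite{ChenHauer}. In both situations each individual gap is positive.

For $0<s<1$, Ba\~nuelos and Kulczycki \cite{BK} and Dyda and Kulczycki \cite{DK} estimated the gap of doubly symmetric planar convex domains, and Kwa\'snicki \cite{Kw} gave a bound for general open sets. Dyda and Kulczycki asked for the best lower bound on arbitrary convex domains. Bao, Ruan, Shen and Sheng \cite{BRSS} conjectured one of the form
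\begin{equation}\label{eq:conj}
\Gamma_s(\Omega)\ge c\,r^{2-2s}D^{-2},
\end{equation}
where $r$ is the inradius and $c>0$ depends on $d$ and $s$. Chen \cite{Chen} recently found the sharp asymptotics of the least gap of thin planar convex domains. He reduces the problem to a one-dimensional Schr\"odinger operator whose potential is the first eigenvalue of the cross-section. This potential is convex because the cross-sections are intervals.

For $s>1$, the Green function of a ball is still positive \cite{AJSGreen,DG}, so the ball has a positive gap. Abatangelo, Jarohs and Salda\~na showed that the maximum principle can fail on disconnected sets \cite{AJSLoss} and on eccentric ellipsoids \cite{AJSEll}. Abatangelo and Jarohs \cite{AJ} found a sign-changing first eigenfunction on a union of two balls. For the clamped plate, $s=2$, the ground state changes sign near a right angle \cite{Coffman}, and the first eigenvalue of an annulus can be multiple \cite{CDS}. We know of no earlier convex domain with a multiple first eigenvalue for any order $s$.

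\subsection{Vanishing gaps and the Brunn--Minkowski inequality}

Our main results concern the orders
\begin{equation}\label{eq:range}
s\in(1,2)\cup(3,4)\cup(5,6)\cup\cdots.
\end{equation}
For $d\ge3$, let $\mathcal R(x_1,\dots,x_d)=(-x_1,-x_2,-x_3,x_4,\dots,x_d)$.

\begin{theorem}\label{thm:main}
Let $s$ satisfy \eqref{eq:range}, and let $d\ge3$. There are bounded convex domains $\Omega,\Omega'\subset\R^d$, centrally symmetric and $\mathcal R$-invariant, with $C^\infty$ boundaries of positive curvature, such that
\begin{enumerate}
\item $\Gamma_s(\Omega)=0$;
\item every first eigenfunction $u$ of $\Omega'$ satisfies $u\circ\mathcal R=-u$.
\end{enumerate}
\end{theorem}

In particular, for $0<s<2$ and $d\ge3$, the first eigenvalue is simple on all bounded convex domains in $\R^d$ if and only if $s\le1$. The main step is the failure of \eqref{eq:BM}, which occurs already in the plane and for a body and its reflection.

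\begin{theorem}\label{thm:BM}
Let $s$ satisfy \eqref{eq:range}, and let $d\ge2$. There is an open convex polytope $K\subset\R^d$, a hexagon if $d=2$, such that
\[
\lambda_{1,s}\bigl(\tfrac12K+\tfrac12(-K)\bigr)>\lambda_{1,s}(K).
\]
\end{theorem}

A link between the two inequalities persists below order one.

\begin{proposition}\label{prop:low}
Let $0<s<1$ and $d\ge3$. If \eqref{eq:conj} holds with some $c>0$ for all bounded convex domains in $\R^d$, then \eqref{eq:BM} holds for all bounded convex domains in $\R^{d-1}$.
\end{proposition}

\subsection{The effective one-dimensional equation and the double well}

If $s$ is not an integer and $u,v\in H^s(\R^d)$ have disjoint compact supports, then
\begin{equation}\label{eq:kernel}
\Es[u,v]=c_{d,s}\iint\frac{u(x)v(y)}{|x-y|^{d+2s}}\dd x\dd y,
\qquad c_{d,s}=\frac{4^s\Gamma(d/2+s)}{\pi^{d/2}\Gamma(-s)}.
\end{equation}
Condition \eqref{eq:range} says exactly that $c_{d,s}>0$. This sign is also behind the examples in \cite{AJSLoss,AJ}. We use it twice.

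First consider a thin rhombus whose two tips have been cut off. Near the center, the ground state is described by the positive ground state of $-U''+|x|U$, which decays faster than exponentially. Far from the center, the interaction \eqref{eq:kernel} with the central mass produces a negative polynomial tail. Where the two contributions are comparable, the effective equation is
\[
U''=U+1.
\]
Let $Ae^{-X}$, $A>0$, be the component arriving from the center. In this model the first eigenvalue decreases, as a function of the position $y$ of the cut, at a rate proportional to $(1-2Ae^{-y})^2$. This rate drops to zero and then grows again. For suitable positions, moving both cuts in the same direction therefore lowers the eigenvalue. This proves Theorem~\ref{thm:BM}.

We then use these hexagons as the cross-sections of a long convex polyhedron. Its effective potential has two symmetric wells. Their interaction is dominated by \eqref{eq:kernel}, which favors the odd state. The ground state of a ball is even, so the lowest even and odd eigenvalues cross along a convex deformation.

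\subsection{Remarks on the scope of the results}

\begin{enumerate}
\item \emph{Orders below one.} We do not answer the question of Dyda and Kulczycki. For $0<s<1$ the constant in \eqref{eq:kernel} is negative, and our counterexamples have no analogue. Proposition~\ref{prop:low} identifies a statement that any proof of \eqref{eq:conj} must contain.
\item \emph{Remaining cases.} We do not know whether the gap can vanish on a planar convex domain, or for orders $s>1$ outside \eqref{eq:range}, such as the clamped plate.
\item \emph{Sources of the method.} Theorem~\ref{thm:limit} adapts the form convergence of \cite{Chen}, including its recovery sequences built on common transverse sections. Lemma~\ref{lem:IMS} is a version of the IMS localization formula \cite{CFKS}. Double wells inside convex domains also underlie the hyperbolic examples of \cite{Bourni}.
\end{enumerate}

Section~\ref{sec:prelim} contains localization and decay estimates. Section~\ref{sec:limit} identifies the local limits of eigenfunctions on thin tubes. Section~\ref{sec:plane} treats the hexagons and proves Theorem~\ref{thm:BM}. Section~\ref{sec:wells} proves Theorem~\ref{thm:main} and Proposition~\ref{prop:low}.

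\section{Preliminary spectral and localization results}\label{sec:prelim}

All functions are real-valued. Except in Subsection~\ref{sec:low}, we fix $s$ as in \eqref{eq:range}. We write $\lambda_k=\lambda_{k,s}$.

Eigenvalues decrease when the domain grows and are homogeneous of degree $-2s$. If bounded convex domains $\omega_j$ converge in Hausdorff distance to a convex domain $\omega\ni0$, then $(1-o(1))\omega\subset\omega_j\subset(1+o(1))\omega$. Hence their eigenvalues converge. If $\lambda_1(\omega)$ is simple, normalized first eigenfunctions converge up to sign. This convergence is weak in $H^s$ by compactness, and then strong because the energies converge.

We use one external result on higher-order operators: on a ball of any dimension $d\ge1$, the inverse of $(-\Delta)^s$ has a strictly positive integral kernel, given by Boggio's formula \cite{AJSGreen,DG}. By the Perron--Frobenius argument, the first eigenvalue of a ball, and in particular of an interval, is simple and has a positive eigenfunction.

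\subsection{Tubes and shifted forms}

Fix a ball $B\subset\R^m$. A \emph{tube} is a bounded open convex set
\[
K=\{(x,z)\in\R\times\R^m:x\in J,\ z\in\omega(x)\},\qquad \omega(x)\subset B,
\]
where $J$ is an interval. For $0<\eta\le1$ put $K^\eta=\{(x/\eta,z):(x,z)\in K\}$. The form $\Es$ on $K^\eta$ is unitarily equivalent to the form
\[
\mathfrak a_\eta[v]=\iint a_\eta|\wh v|^2\dd\xi\dd\zeta,\qquad a_\eta(\xi,\zeta)=(|\zeta|^2+\eta^2\xi^2)^s,
\]
on $K$. Given $\lambda>0$, define
\begin{gather*}
F[v]=\eta^{-2}\bigl(\mathfrak a_\eta[v]-\lambda\norm v_2^2\bigr),\qquad
W(x)=\eta^{-2}\bigl(\lambda_1(\omega(x))-\lambda\bigr),\\
\norm v_\eta^2=\mathfrak a_\eta[v]+\norm v_2^2,\qquad p=m+1+2s,\qquad\delta=\eta^{p-3}.
\end{gather*}
The form $F$ is defined on all of $H^s(\R^{1+m})$. We call $u\in\Hs K$ a \emph{solution} if $F[u,v]=0$ for all $v\in\Hs K$.

Since $s>1$,
\begin{equation}\label{eq:symbol}
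s\xi^2|\zeta|^{2s-2}\le\eta^{-2}\bigl(a_\eta-|\zeta|^{2s}\bigr)\le s\xi^2(|\zeta|^2+\xi^2)^{s-1}.
\end{equation}
The first inequality and the definition of $\lambda_1(\omega(x))$ give
\begin{equation}\label{eq:lower}
F[v]\ge s\iint\xi^2|\zeta|^{2s-2}|\wh v|^2+\iint Wv^2,\qquad v\in\Hs K.
\end{equation}
If $K$ contains a cylinder $(a,a+1)\times\omega'$, a product trial function and the second inequality give
\begin{equation}\label{eq:upper}
\lambda_1(K^\eta)\le\lambda_1(\omega')+C\eta^2\bigl(1+\lambda_1(\omega')\bigr).
\end{equation}

A \emph{cutoff} is a smooth function of $x$ that equals one constant outside a compact set. We write $g\prec\chi$ if $\chi=1$ on a neighborhood of $\supp g$. For $u\in\Hs K$ and $x$ in the interior of $\{\chi=1\}$, define the far field
\[
S_\chi u(x,z)=c_{m+1,s}\,\delta\iint\frac{(1-\chi(x'))\,u(x',z')}{(|x-x'|^2+\eta^2|z-z'|^2)^{p/2}}\dd x'\dd z'.
\]
If $\phi\in H^s$ is compactly supported in that region, rescaling \eqref{eq:kernel} gives
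\begin{equation}\label{eq:far}
F[u,\phi]=F[\chi u,\phi]+\iint\phi\,S_\chi u .
\end{equation}

\subsection{A localization formula}

Write a cutoff as $g(x)=\mathrm{const}+\int\gamma(k)e^{ikx}\dd k$, and put
\[
[g]=\int|k|(1+|k|)^{2s}|\gamma(k)|\dd k,\qquad
\mathcal C_g[v]=F[gv]-F[v,g^2v].
\]
Peetre's inequality shows that multiplication by $g$ is bounded for $\norm\cdot_\eta$, uniformly in $\eta$.

\begin{lemma}\label{lem:IMS}
Let $g$ be a cutoff.
\begin{enumerate}
\item $|\mathcal C_g[v]|\le C_s[g]^2\norm v_\eta^2$ for all $v\in H^s$.
\item If $\eta_j\to0$, $\norm{v_j}_{\eta_j}$ is bounded, and $v_j\to V(x)q(z)$ in $L^2$ with $q\in H^s(\R^m)$, then
\begin{equation}\label{eq:beta}
\mathcal C_g[v_j]\to\beta\int (g')^2V^2,\qquad\text{where }\beta=s\int|\zeta|^{2s-2}|\wh q|^2\dd\zeta.
\end{equation}
\item If $u$ is a solution and $g\prec\chi$, then
\begin{equation}\label{eq:IMS}
F[gu]=\mathcal C_g[\chi u]-\iint g^2u\,S_\chi u.
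\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Neither $\lambda$ nor the constant part of $g$ affects $\mathcal C_g$. Expanding on the Fourier side gives
\[
\mathcal C_g[v]=-\frac12\iint\gamma(k)\gamma(l)\iint D_\eta\,\wh v(\xi,\zeta)\overline{\wh v(\xi+k+l,\zeta)}\dd\xi\dd\zeta\dd k\dd l,
\]
where $D_\eta$ is the normalized second difference
\[
D_\eta=\eta^{-2}kl\int_0^1\!\!\int_0^1\partial_\xi^2a_\eta(\xi+\theta k+\theta'l,\zeta)\dd\theta\dd\theta'.
\]
Let $\varpi_\eta=(1+|\zeta|^2+\eta^2\xi^2)^{(s-1)/2}$. Then $|\partial_\xi^2a_\eta|\le C\eta^2\varpi_\eta^2$, and Peetre's inequality yields
\[
|D_\eta|\le C|k||l|(1+|k|+|l|)^{2s-2}\,\varpi_\eta(\xi,\zeta)\,\varpi_\eta(\xi+k+l,\zeta).
\]
The Cauchy--Schwarz inequality proves (i).

In (ii), the bound on $\norm{v_j}_{\eta_j}$ makes the $L^2$ norm of $\varpi_{\eta_j}\wh v_j$ on $\{\varpi_{\eta_j}>M\}$ uniformly small for large $M$. Hence $\varpi_{\eta_j}\wh v_j\to\varpi_0\wh V\wh q$ in $L^2$. Since $D_{\eta_j}\to2s\,kl\,|\zeta|^{2s-2}$ pointwise, dominated convergence proves (ii).

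For (iii), apply \eqref{eq:far} with $\phi=g^2u$, for which the left side vanishes.
\end{proof}

\subsection{Decay away from the wells}

Fix a smooth function $0\le g_*\le1$ that vanishes on $[-1,1]$ and equals one outside $(-2,2)$. For a set $Z$ of one or two points, put $g_R(x)=\prod_{a\in Z}g_*((x-a)/R)$. Scaling gives $[g_R]\le C/R$ for $R\ge1$.

\begin{lemma}\label{lem:decay}
Suppose that $Z\subset\overline J$, $|J|\le2\eta^{-2}$, $\lambda\le C_1$, and
\[
W(x)\ge C_1^{-1}\dist(x,Z)-C_1,\qquad x\in J.
\]
Let $u$ be a solution with $\norm u_2=1$. For all $n\ge1$ and $R\ge1$,
\[
\norm{g_Ru}_\eta+R^{-1/2}\norm{g_Ru}_{L^1}\le C\bigl(R^{-n}+\delta R^{-p}\bigr),
\]
where $C$ depends only on $n$, $s$, $B$ and $C_1$.
\end{lemma}

\begin{proof}
Put $\nu(R)=\norm{g_Ru}_\eta$. It is bounded for bounded $R$ and vanishes for $R\ge2\eta^{-2}$. For large $R\le2\eta^{-2}$, \eqref{eq:lower} gives $F[g_Ru]\ge cR\norm{g_Ru}_2^2$, and so
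\[
\nu(R)^2=(1+\lambda)\norm{g_Ru}_2^2+\eta^2F[g_Ru]\le CR^{-1}F[g_Ru].
\]
Take $\chi=g_{R/4}$. The supports of $g_R$ and $1-\chi$ are at distance at least $R/2$. By Young's inequality, the $L^2$ norm of $S_\chi u$ on $\supp g_R\times B$ is at most $C\delta R^{1-p}$. Lemma~\ref{lem:IMS} now gives $F[g_Ru]\le CR^{-2}\nu(R/4)^2+C\delta R^{1-p}\nu(R)$. Therefore
\[
\nu(R)\le CR^{-3/2}\nu(R/4)+C\delta R^{-p}.
\]
For large $R$ the first coefficient is less than $\frac12\,4^{-\max\{n,p\}}$, and induction proves the bound on $\nu$. The $L^1$ bound follows by applying the Cauchy--Schwarz inequality on the sets where $\dist(x,Z)\approx2^kR$ and summing over $k\ge0$.
\end{proof}

\section{Compact convergence on convex tubes}\label{sec:limit}

\subsection{The limiting form}

Let $\eta_j\to0$, $\lambda_j>0$, and let $K_j$ be tubes. The associated objects carry the index $j$. We make three assumptions.
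\begin{enumerate}
\item[(H1)] The endpoints of $J_j$ converge in $[-\infty,\infty]$ to those of a nonempty open interval $J$.
\item[(H2)] There is a convex domain $\omega\ni0$ with a simple first eigenvalue such that, for each $R$, $\omega_j(x)\to\omega$ uniformly for $x\in J_j\cap[-R,R]$. Moreover, for large $j$,
\[
(1-C_R\eta_j^2|x-x'|)\,\omega_j(x)\subset\omega_j(x'),\qquad x,x'\in J_j\cap[-R,R].
\]
\item[(H3)] For some $W\in C(\R)$ and each $R$, $W_j-W\to0$ uniformly on $J_j\cap[-R,R]$.
\end{enumerate}
In particular, $\lambda_j\to\lambda_1(\omega)$. Let $q$ be a normalized first eigenfunction of $\omega$, and define $\beta$ by \eqref{eq:beta}. Let $\mathcal D$ be the space of compactly supported functions in $H^1(\R)$ that vanish outside $J$, and put
\[
F_\infty[V]=\int\bigl(\beta (V')^2+WV^2\bigr)\dd x,\qquad V\in\mathcal D.
\]

A sequence $v_j\in\Hs{K_j}$ is \emph{admissible} if its supports lie in a fixed bounded set and $\norm{v_j}_2$ and $F_j[v_j]$ are bounded above. By \eqref{eq:lower}, $F_j[v_j]$ is then also bounded below. An admissible sequence \emph{recovers} $V\in\mathcal D$ if $v_j\to Vq$ in $L^2$ and $F_j[v_j]\to F_\infty[V]$.

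\begin{theorem}\label{thm:limit}
Assume \textup{(H1)--(H3)}.
\begin{enumerate}
\item Every admissible sequence has a subsequence converging in $L^2$ to $Vq$, with $V\in\mathcal D$. Along any such subsequence, $F_\infty[V]\le\liminf F_j[v_j]$.
\item Every $V\in\mathcal D$ is recovered by a sequence whose supports in $x$ lie in any prescribed neighborhood of $\supp V$.
\item If $v_j\to Vq$ is admissible and $\phi_j$ recovers $\Phi$, then $F_j[v_j,\phi_j]\to F_\infty[V,\Phi]$.
\end{enumerate}
\end{theorem}

\begin{proof}
\step{Step 1. Compactness and the lower bound.}
By the Poincar\'e inequality of order $s-1$ on $B$, the first term in \eqref{eq:lower} controls $\norm{\partial_xv}_2^2$. Also
\[
\iint|\zeta|^{2s}|\wh v_j|^2\le\lambda_j\norm{v_j}_2^2+C\eta_j^2.
\]
Thus $v_j$ is bounded in $H^1$, and a subsequence converges in $L^2$ to some $v\in H^1$ supported in $\overline J\times\overline\omega$. The limit satisfies $\iint|\zeta|^{2s}|\wh v|^2\le\lambda_1(\omega)\norm v_2^2$. Simplicity forces $v=Vq$, and then $V\in\mathcal D$. Fatou's lemma in \eqref{eq:lower} proves (i).

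\step{Step 2. Recovery on common sections.}
We follow \cite[Section~3]{Chen}. By density and a diagonal argument, we may take $V\in C_c^\infty(J)$. Choose a finite smooth partition of unity $\chi_i\ge0$ near $\supp V$, with supports in $J$ of length at most $\ell$, and points $x_i\in\supp\chi_i$. For $x\in\supp\chi_i$ and large $j$, (H2) gives
\[
\omega_{j,i}:=(1-C\eta_j^2\ell)\,\omega_j(x_i)\subset\omega_j(x),
\qquad
\lambda_1(\omega_{j,i})-\lambda_1(\omega_j(x))\le C'\eta_j^2\ell.
\]
Let $q_{j,i}$ be normalized first eigenfunctions of $\omega_{j,i}$, with signs chosen so that $q_{j,i}\to q$ in $H^s$. Put $v_j=V\sum_i\chi_iq_{j,i}\in\Hs{K_j}$. Then $v_j\to Vq$ in $L^2$.

For fixed $x$, the form $\Es-\lambda_1(\omega_j(x))\norm\cdot_2^2$ is nonnegative on $\Hs{\omega_j(x)}$, hence convex. Its value at $\sum_i\chi_i(x)q_{j,i}$ is thus at most $C'\eta_j^2\ell$. It follows that
\[
\eta_j^{-2}\iint\bigl(|\zeta|^{2s}-\lambda_j\bigr)|\wh v_j|^2\le\iint W_jv_j^2+C'\ell\norm V_2^2.
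\]
The remaining part of $F_j[v_j]$ tends to $\beta\int(V')^2$, by \eqref{eq:symbol} and dominated convergence. Letting $\ell\to0$ slowly and using (i), we obtain (ii).

\step{Step 3. Mixed terms.}
On functions supported in a fixed bounded part of $K_j$, the form $F_j+C\norm\cdot_2^2$ is nonnegative. Hence $\phi_j+\theta v_j$ is admissible for each real $\theta$. By (i),
\[
\liminf 2\theta F_j[v_j,\phi_j]\ge2\theta F_\infty[V,\Phi]-C\theta^2.
\]
Divide by $|\theta|$ and let $\theta\to0$ from both sides.
\end{proof}

\subsection{Local limits of eigenfunctions}

The next result applies in regions that carry a very small part of the mass. There the far field can survive in the limit. For an open interval $O$, the space $L^2_{\rm loc}(O)$ refers to the sets $O'\times\R^m$ with $O'\Subset O$.

\begin{proposition}\label{prop:local}
Assume \textup{(H1)--(H3)}. Let $u_j$ be solutions that are bounded in $L^2_{\rm loc}(O)$ and satisfy $\norm{u_j}_2\le\eta_j^{-n}$ for some integer $n$. Suppose that there is $\sigma\in\R$ such that, for every $\chi\in C_c^\infty(O)$,
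\[
S_\chi u_j\to\sigma\quad\text{uniformly on compact subsets of }\operatorname{int}\{\chi=1\}\times\overline B.
\]
Then a subsequence converges in $L^2_{\rm loc}(O)$ to $Uq$, where
\begin{equation}\label{eq:ODE}
-\beta U''+WU=-\sigma\int q\qquad\text{in }O\cap J.
\end{equation}
For every $g\in C_c^\infty(O)$, we have $gU\in\mathcal D$, and $gu_j$ recovers $gU$ along this subsequence.
\end{proposition}

\begin{proof}
Let $g\prec\chi$ belong to $C_c^\infty(O)$. Lemma~\ref{lem:IMS} gives
\[
F_j[gu_j]\le C\norm{\chi u_j}_{\eta_j}^2+C,
\qquad\text{hence}\qquad
\norm{gu_j}_{\eta_j}^2\le C+C\eta_j^2\norm{\chi u_j}_{\eta_j}^2.
\]
Since $u_j$ is a solution, $\norm{\chi u_j}_{\eta_j}\le C\norm{u_j}_2\le C\eta_j^{-n}$. Iterating the second inequality $n$ times with nested cutoffs shows that $\norm{gu_j}_{\eta_j}$ is bounded for every $g$. The first inequality then shows that $gu_j$ is admissible. Theorem~\ref{thm:limit}(i) and a diagonal argument produce $U$.

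Let $\Phi\in\mathcal D$ be supported in $\operatorname{int}\{\chi=1\}$. Apply \eqref{eq:far} to a sequence recovering $\Phi$. By Theorem~\ref{thm:limit}(ii) and (iii),
\[
F_\infty[\chi U,\Phi]=-\sigma\int q\int\Phi.
\]
This proves \eqref{eq:ODE}. Taking $\Phi=g^2U$ and passing to the limit in \eqref{eq:IMS}, we get
\[
F_j[gu_j]\to\beta\int(g')^2U^2+F_\infty[\chi U,g^2U]=F_\infty[gU].\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:well}
Assume \textup{(H1)--(H3)} with $\lambda_j=\lambda_1(K_j^{\eta_j})$, and let $u_j$ be solutions with $\norm{u_j}_2=1$. Suppose that the hypotheses of Lemma~\ref{lem:decay} hold uniformly, either with $Z_j=\{0,b_j\}$ and $b_j\to\infty$, or with $Z_j=\{0\}$, in which case we put $b_j=\infty$. Then, along a subsequence,
\[
\mathbf 1_{\{x<b_j/2\}}u_j\to Uq\qquad\text{in }L^1\cap L^2.
\]
The limit solves $\beta U''=WU$ in $J$. It either vanishes identically or has no zero in $J$.
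\end{corollary}

\begin{proof}
The far fields are $O(\delta_j)$, so Proposition~\ref{prop:local} applies with $O=\R$ and $\sigma=0$. Lemma~\ref{lem:decay} upgrades local convergence to the stated convergence. Since $F_j\ge0$ on $\Hs{K_j}$, Theorem~\ref{thm:limit}(ii) gives $F_\infty\ge0$.

Let $g=1$ on $[-R,R]$, with compact support and $|g'|\le1/R$. Then
\[
F_\infty[g|U|]=F_\infty[gU]=\beta\int(g')^2U^2\to0\qquad(R\to\infty).
\]
By the Cauchy--Schwarz inequality for $F_\infty$, the function $|U|$ also solves the differential equation. At a zero in $J$ its derivative vanishes, which forces $U\equiv0$.
\end{proof}

\section{A negative tail destroys the Brunn--Minkowski inequality}\label{sec:plane}

In this section $m=1$, $p=2+2s$, and $\omega=(-1,1)$. Put $\Lambda=\lambda_1(\omega)$, choose $q>0$, and set
\[
\kappa=\frac{\beta}{2s\Lambda},\qquad T=\log(1/\eta).
\]
For small $\eta$ and $1\le a,b\le2T$, consider the hexagon
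\[
P(a,b)=\{(x,z):-a<x<b,\ |z|<1-\kappa\eta^2|x|\}.
\]
We write $\lambda(a,b)=\lambda_1(P(a,b)^\eta)$ and use this number as the shift $\lambda$. By \eqref{eq:lower} and \eqref{eq:upper}, $\lambda(a,b)=\Lambda+\beta\mu\eta^2$ with $0\le\mu\le C$. Thus
\begin{equation}\label{eq:Whex}
W(x)=\beta|x|\bigl(1+O(\eta^2T)\bigr)-\beta\mu.
\end{equation}

\subsection{The central profile and the tail equation}

\begin{lemma}\label{lem:core}
For small $\eta$ and all $1\le a,b\le2T$, the eigenvalue $\lambda(a,b)$ is simple. Its normalized eigenfunction $u\in\Hs{P(a,b)}$ can be chosen with $C^{-1}\le\iint u\le C$. Every sequence of these eigenfunctions with $\eta\to0$ has a subsequence converging in $L^1\cap L^2$ to $Uq$, where $U>0$ and $U''=(|x|-\mu)U$ on the limiting interval, with $0\le\mu\le C$.
\end{lemma}

\begin{proof}
By \eqref{eq:Whex}, Corollary~\ref{cor:well} applies along subsequences with $Z=\{0\}$. Every limit $U$ has norm one, and hence a strict sign. Two such limits cannot be orthogonal, and $\int U\int q\ne0$. The assertions follow by contradiction.
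\end{proof}

From now on $a=b=t\in[2,T]$. Then $u$ is even in $x$, by simplicity and because its integral is not zero. Define the size of the tail by
\[
\tau(x)=\frac{c_{2,s}\,\delta}{\beta}\Bigl(\iint u\Bigr)\Bigl(\int q\Bigr)x^{-p-1}>0,\qquad x>0.
\]

\begin{lemma}\label{lem:blowup}
Let $\eta_j\to0$, $x_j\to\infty$, $x_j\le t_j\le T_j$, and $N_j\ge\tau_j(x_j)$. Suppose that
\[
w_j(X,z)=N_j^{-1}u_j\bigl(x_j+x_j^{-1/2}X,z\bigr)
\]
is bounded in $L^2_{\rm loc}(O)$. Pass to a subsequence for which
\[
\tau_j(x_j)/N_j\to\vartheta\in[0,1],\qquad x_j^{1/2}(t_j-x_j)\to X_*\in[0,\infty].
\]
Then $w_j$ satisfies the hypotheses of Proposition~\ref{prop:local} with the parameter $\tilde\eta_j=\eta_jx_j^{1/2}$, and with $J=(-\infty,X_*)$, $W=\beta$ and $\sigma\int q=\beta\vartheta$. In particular, every limit $Uq$ satisfies
\begin{equation}\label{eq:tail}
U''=U+\vartheta\qquad\text{in }O\cap(-\infty,X_*),
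\end{equation}
and $U(X_*)=0$ if $X_*\in O$.
\end{lemma}

\begin{proof}
The change of variable turns $\mathfrak a_{\eta_j}$ into $\mathfrak a_{\tilde\eta_j}$ and divides $W_j$ by $x_j$. Assumptions (H1)--(H3) therefore follow from \eqref{eq:Whex} and the form of the sections. Since $x_j\le T_j$, the norm $\norm{w_j}_2\le x_j^{1/4}/\tau_j(x_j)$ is bounded by a fixed negative power of $\tilde\eta_j$.

Put $x=x_j+x_j^{-1/2}X$, and let $\chi_j$ denote $\chi$ in the variable $x$. Then
\[
S_\chi w_j(X,z)=\frac{c_{2,s}\delta_j}{x_jN_j}\iint\frac{(1-\chi_j(x'))\,u_j(x',z')}{(|x-x'|^2+\eta_j^2|z-z'|^2)^{p/2}}\dd x'\dd z'.
\]
Let $X$ stay in a compact subset of $\operatorname{int}\{\chi=1\}$. On $|x'|\le x_j/2$, the kernel multiplied by $x_j^p$ is bounded and tends to one locally uniformly. By Lemma~\ref{lem:decay}, this region contributes $x_j^{-p}(\iint u_j+o(1))$ to the integral. On the remaining region the kernel is at most $Cx_j^{p/2}$ wherever $\chi_j\ne1$. By the same lemma, its contribution is at most
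\[
Cx_j^{(p+1)/2}\bigl(x_j^{-n}+\delta_j\bigr)=o(x_j^{-p})
\]
for large $n$, again because $x_j\le T_j$. Hence $S_\chi w_j\to\beta\vartheta/\int q$.
\end{proof}

\subsection{Propagation from the center to the cut}

To use Lemma~\ref{lem:blowup}, we need to compare the norms of $u$ on neighboring cells. Put $\rho(x)=\frac23x^{3/2}$ for $x>0$, and let $x(r)$ be its inverse. For $r>1$, define
\[
\alpha(r)^2=\int_{x(r-1)}^{x(r)}\!\int u^2\,x^{1/2}\dd z\dd x,
\qquad
N(r)=\alpha(r)+\tau(x(r)).
\]
Under the rescaling of Lemma~\ref{lem:blowup} at $x_j=x(r_j)$, the cell defining $\alpha(r_j+k)$ tends to $(k-1,k)$, and $x^{1/2}\dd x$ tends to $\dd X$. The values of $\tau$ on neighboring cells have ratio tending to one.

\begin{lemma}\label{lem:cells}
There are $C_0$ and $r_0$ such that, for small $\eta$ and all $t\in[2,T]$,
\begin{align}
N(r-1)&\le2C_0N(r),&& r_0\le r\le\rho(t),\label{eq:doubling}\\
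\alpha(r)&\le\tfrac13\bigl(\alpha(r-1)+\alpha(r+1)\bigr)+\tau(x(r)),&& r_0\le r\le\rho(t)-1.\label{eq:convex}
\end{align}
\end{lemma}

\begin{proof}
The pairs $(U,\vartheta)$ with $U''=U+\vartheta$ form a three-dimensional space. Choose $C_0$ such that all of them satisfy
\begin{equation}\label{eq:norms}
\norm U_{L^2(-2,-1)}+|\vartheta|\le\tfrac12C_0\bigl(\norm U_{L^2(-1,0)}+|\vartheta|\bigr).
\end{equation}

\step{Step 1. A three-cell inequality.}
We claim that, for large $r_0$ and small $\eta$,
\begin{equation}\label{eq:three}
N(r-1)\le C_0N(r)+(4C_0)^{-1}N(r-2),\qquad r_0\le r\le\rho(t).
\end{equation}
Otherwise this fails along sequences $r_j\to\infty$, $\eta_j\to0$. Rescale at $x(r_j)$ with $N_j=N(r_j-1)$. The failure of \eqref{eq:three} bounds $w_j$ in $L^2_{\rm loc}(-3,0)$. Lemma~\ref{lem:blowup} gives a solution of \eqref{eq:tail} on $(-3,0)$ with
\[
\norm U_{L^2(-2,-1)}+\vartheta=1,\qquad \norm U_{L^2(-1,0)}+\vartheta\le C_0^{-1}.
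\]
This contradicts \eqref{eq:norms}.

\step{Step 2. Induction.}
After rescaling at $x(r)$, the equation $U''=(x-\mu)U$ tends to $U''=U$ as $r\to\infty$, uniformly for bounded $\mu$. By \eqref{eq:norms}, we can enlarge $r_0$ so that, for $r\ge r_0$, the norm of any solution on the cell with index $r-1$ is at most $C_0$ times its norm on the cell with index $r$.

Fix this $r_0$. For bounded $r$ we have $\tau(x(r))\to0$ as $\eta\to0$, while $u$ has positive limits by Lemma~\ref{lem:core}. Hence \eqref{eq:doubling} holds for small $\eta$ when $r_0\le r\le\min\{r_0+1,\rho(t)\}$. If it holds at $r-1$, then \eqref{eq:three} gives $N(r-1)\le C_0N(r)+\frac12N(r-1)$. This proves \eqref{eq:doubling} by induction.

\step{Step 3. Proof of \eqref{eq:convex}.}
We may enlarge $r_0$ again. If \eqref{eq:convex} fails along $r_j\to\infty$, $\eta_j\to0$, rescale with $N_j=\alpha(r_j)$ and $O=(-2,1)$. The limit satisfies
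\[
1=\norm U_{L^2(-1,0)}\ge\tfrac13\Sigma+\vartheta,
\qquad\Sigma:=\norm U_{L^2(-2,-1)}+\norm U_{L^2(0,1)}.
\]
On the other hand, \eqref{eq:tail} implies $U(X-1)+U(X+1)+2\vartheta=2\cosh(1)\,(U(X)+\vartheta)$. Therefore
\[
1\le\frac{\Sigma}{2\cosh1}+\Bigl(1-\frac1{\cosh1}\Bigr)\vartheta.
\]
Since $2\cosh1>3$, the two inequalities are incompatible.
\end{proof}

We now place the cut where the central profile and the negative tail compete.

\begin{lemma}\label{lem:cut}
There are $\eta_j\to0$ and $t_j\to\infty$, $t_j\le T_j$, such that Lemma~\ref{lem:blowup} applies with $x_j=t_j$, $N_j=\tau_j(t_j)$ and $O=\R$, and the limit is
\begin{equation}\label{eq:U}
U(X)=\tfrac14e^{-X}+\tfrac34e^X-1\quad(X<0),\qquad U(X)=0\quad(X\ge0).
\end{equation}
\end{lemma}

\begin{proof}
For $2\le t\le T$, set
\[
\Pi(t)=\frac1{\tau(t)}\int_{-1}^0\int u\bigl(t+t^{-1/2}X,z\bigr)q(z)\dd z\dd X,
\]
where $u$ and $\tau$ belong to $P(t,t)$. For fixed small $\eta$, simplicity makes $\Pi$ continuous. By Lemma~\ref{lem:core}, $\Pi(t)\to+\infty$ as $\eta\to0$, uniformly for bounded $t$.

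\step{Step 1. Limits at a distant cut.}
Let $t_j\to\infty$, and rescale at $t_j$ with $N_j=N(\rho(t_j))$. By \eqref{eq:doubling}, $w_j$ is bounded in $L^2_{\rm loc}(\R)$. Any limit has the form
\[
U=\vartheta(e^X-1)+A(e^{-X}-e^X)\quad(X<0),\qquad\norm U_{L^2(-1,0)}+\vartheta=1.
\]
If $\vartheta=0$, then $A\ne0$ and $|\Pi(t_j)|\to\infty$. If $\vartheta>0$, then
\begin{equation}\label{eq:Pi}
\Pi(t_j)\to-e^{-1}+\frac A\vartheta\,(2\cosh1-2).
\end{equation}

\step{Step 2. The cut at $T$.}
Take $t=T$, and put $n=\lfloor\rho(T)/2\rfloor$ and $\alpha_k=\alpha(\rho(T)-k)$. By \eqref{eq:convex}, $\alpha_k\le\frac13(\alpha_{k-1}+\alpha_{k+1})+C\tau(T)$ for $0<k<n$. The discrete maximum principle gives
\[
\alpha_k\le2^{-k}\alpha_0+2^{k-n}\alpha_n+3C\tau(T).
\]
Here $\alpha_n\le T^{1/4}$, $n\sim T^{3/2}/3$ and $\tau(T)\ge e^{-CT}$. Thus $2^{-n}\alpha_n=o(\tau(T))$. In Step~1 the norms $\norm U_{L^2(-k-1,-k)}$ are therefore bounded in $k$, so $A=0$ and $\vartheta>0$. We conclude that $\Pi(T)\to-e^{-1}$.

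\step{Step 3. Choice of the cut.}
For small $\eta$, the intermediate value theorem gives $t\in[2,T]$ with
\[
\Pi(t)=-e^{-1}+\tfrac14(2\cosh1-2).
\]
These values of $t$ tend to infinity as $\eta\to0$. Step~1 gives $\vartheta>0$ and $A/\vartheta=1/4$. Dividing by $\vartheta$ yields \eqref{eq:U}.
\end{proof}

\subsection{Moving the two cuts}

\begin{proposition}\label{prop:slide}
There are arbitrarily small $\eta$, and $t\in[2,T]$, such that
\[
\lambda(t-h,t+h)<\lambda(t,t),\qquad h=t^{-1/2}.
\]
\end{proposition}

\begin{proof}
Use the sequence $w_j$ of Lemma~\ref{lem:cut}, in the variable $X$. Throughout, $F_j$ has parameter $\tilde\eta_j$ and shift $\lambda(t_j,t_j)$, so $F_j[w_j]=0$. If the right cut is moved from $X=0$ to $X=y$, $|y|\le1$, then (H1)--(H3) still hold for the same forms, with $J=(-\infty,y)$ and $W=\beta$.

\step{Step 1. The cost of moving one cut.}
Let $y=\pm1$, and let $\Phi\in H^1(\R)$ be compactly supported with $U+\Phi=0$ on $[y,\infty)$. Choose $g\in C_c^\infty(\R)$ with $g=1$ on $[-2,2]$. Let $\psi_j$ recover $gU+\Phi$ in the tubes cut at $y$, and put $\phi_j=\psi_j-gw_j$. Then $w_j+\phi_j$ belongs to the form domain of the tube cut at $y$.

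By Proposition~\ref{prop:local}, $gw_j$ recovers $gU$. Regard all these sequences as lying in the tubes cut at $1$. Theorem~\ref{thm:limit}(iii) shows that $\phi_j$ recovers $\Phi$. Take $\chi\in C_c^\infty(\R)$ equal to one on a fixed neighborhood of the supports of the $\phi_j$. Then \eqref{eq:far} and Lemma~\ref{lem:blowup} give
\[
F_j[w_j,\phi_j]\to F_\infty[\chi U,\Phi]+\beta\int\Phi.
\]
Since $U''=U+1$ on $X<0$ and $U'(0-)=1/2$, integration by parts yields
\begin{equation}\label{eq:cost}
2F_j[w_j,\phi_j]+F_j[\phi_j]\to\beta Q(\Phi),
\qquad
Q(\Phi)=\Phi(0)+2\int_0^\infty\Phi+\int_\R\bigl((\Phi')^2+\Phi^2\bigr).
\end{equation}

\step{Step 2. The one-dimensional calculation.}
Let $V_y$ vanish on $[y,\infty)$ and equal
\[
\tfrac14e^{-X}+\bigl(e^{-y}-\tfrac14e^{-2y}\bigr)e^X-1
\]
on $(-\infty,y)$. Then $V_y-U\in H^1(\R)$. Direct integration gives, for either sign of $y$,
\[
Q(V_y-U)=\tfrac78-y-e^{-y}+\tfrac18e^{-2y}=-\int_0^y\bigl(1-\tfrac12e^{-X}\bigr)^2\dd X.
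\]
Hence
\[
Q(V_1-U)+Q(V_{-1}-U)=\tfrac12(\cosh1-1)(\cosh1-3)<0.
\]
On $X<-1$ the functions $V_{\pm1}-U$ are multiples of $e^X$. Cutting them off far to the left, we obtain functions $\Phi^\pm$ as in Step~1, for $y=\pm1$, with $Q(\Phi^+)+Q(\Phi^-)<0$.

\step{Step 3. The trial function.}
Let $\phi_j^\pm$ be the corresponding sequences, and let $\check\phi_j^-$ be the image of $\phi_j^-$ under the reflection $x\mapsto-x$ of the hexagon. In the original variables,
\[
v_j=w_j+\phi_j^++\check\phi_j^-
\]
belongs to $\Hs{P(t_j-h_j,t_j+h_j)}$. The functions $\phi_j^+$ and $\check\phi_j^-$ are bounded in $L^1$, and their supports move apart. By \eqref{eq:kernel}, $F_j[\phi_j^+,\check\phi_j^-]\to0$. Since $w_j$ is invariant under the reflection, \eqref{eq:cost} gives
\[
F_j[v_j]\to\beta\bigl(Q(\Phi^+)+Q(\Phi^-)\bigr)<0.
\]
The variational principle proves the proposition.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:BM}}]
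Take $\eta,t,h$ from Proposition~\ref{prop:slide}, and let $K=P(t-h,t+h)^\eta$. The uncut rhombus is convex and centrally symmetric, so $\frac12K+\frac12(-K)\subset P(t,t)^\eta$. Consequently,
\[
\lambda_1\bigl(\tfrac12K+\tfrac12(-K)\bigr)\ge\lambda(t,t)>\lambda_1(K).
\]
For any bounded convex domain $K'$, \eqref{eq:lower} and \eqref{eq:upper} give
\begin{equation}\label{eq:product}
\lambda_1\bigl((-L,L)\times K'\bigr)\to\lambda_1(K')\qquad(L\to\infty).
\end{equation}
Taking products with long symmetric intervals proves the theorem for all $d\ge2$.
\end{proof}

\section{Double wells in convex domains}\label{sec:wells}

\subsection{A convex polyhedron with an odd ground state}

\begin{proposition}\label{prop:odd}
There is a centrally symmetric open convex polyhedron in $\R^3$ on which every first eigenfunction is odd with respect to the center.
\end{proposition}

\begin{proof}
\step{Step 1. The domain.}
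Fix $\eta,t,h$ from Proposition~\ref{prop:slide}, with $\eta$ small enough for Lemma~\ref{lem:core}. For $|y|\le1$, put
\[
\omega(y)=P(t-yh,t+yh)^\eta,\qquad E(y)=\lambda_1(\omega(y)).
\]
Then $\omega(-y)=-\omega(y)$, and $(1-C|y-y'|)\omega(y)\subset\omega(y')$ for nearby $y,y'$. Thus $E$ is even and Lipschitz. The number $c=\frac12(E(0)-E(1))$ is positive. Let $y_0$ minimize $E(y)+cy$ on $[0,1]$. Then $y_0>0$, and
\begin{equation}\label{eq:wells}
E(y)\ge E(y_0)+c(y_0-|y|),\qquad|y|\le y_0.
\end{equation}
By Lemma~\ref{lem:core}, $E(y_0)$ is simple, and its eigenfunction $q$ has $\int q\ne0$.

We now use Sections~\ref{sec:prelim} and~\ref{sec:limit} with $m=2$, $p=3+2s$, and a new small parameter $\varepsilon$ in place of $\eta$. Set $\delta=\varepsilon^{p-3}$, $b=2y_0\varepsilon^{-2}$, and
\[
K=\{(x,z):0<x<b,\ z\in\omega(y_0-\varepsilon^2x)\}.
\]
The two cuts depend affinely on $x$, so $K$ is an intersection of eight half-spaces. It is symmetric about $(b/2,0)$.

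Take the shift $\lambda=\lambda_1(K^\varepsilon)$. By \eqref{eq:lower} and \eqref{eq:upper}, $0\le\lambda-E(y_0)\le C\varepsilon^2$. The potentials $W$ are therefore uniformly Lipschitz and bounded at $x=0$. By \eqref{eq:wells},
\[
W(x)\ge c\dist(x,\{0,b\})-C.
\]
Hence Lemma~\ref{lem:decay} applies with $Z=\{0,b\}$. Along subsequences as $\varepsilon\to0$, (H1)--(H3) hold with $J=(0,\infty)$ and $\omega=\omega(y_0)$.

\step{Step 2. The interaction of the wells.}
Suppose that, along a sequence $\varepsilon\to0$, there is a normalized first eigenfunction $u$ that is even about the center. Half of its mass lies in $\{x<b/2\}$. The limit $U$ in Corollary~\ref{cor:well} therefore has a strict sign, and
\[
M:=\int U\int q\ne0.
\]
Write $u=u_-+u_0+u_+$, where $u_0=g_{b/8}u$, and where $u_-$ and $u_+$ are supported in $\{x\le b/4\}$ and $\{x\ge3b/4\}$. Lemma~\ref{lem:decay}, with large $n$, gives
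\[
F[u_0]\le\varepsilon^{-2}\norm{u_0}_\varepsilon^2\le C\varepsilon^{-2}\delta^2b^{-2p}=o(\delta b^{-p}).
\]
Moreover, $u_-\to Uq$ in $L^1$, and $u_+$ is the reflection of $u_-$ in the center. On the supports of $u_-$ and $u_+$, the kernel $b^p(|x-x'|^2+\varepsilon^2|z-z'|^2)^{-p/2}$ is bounded. It tends to one when $x$ and $b-x'$ remain bounded. Consequently,
\[
F[u_-,u_+]=c_{3,s}\,\delta b^{-p}\bigl(M^2+o(1)\bigr).
\]
Since $u$ is a solution, $F[u_-+u_+]=F[u-u_0]=F[u_0]$. As $c_{3,s}>0$, we obtain
\[
F[u_--u_+]=F[u_0]-4F[u_-,u_+]<0
\]
for small $\varepsilon$. This contradicts the choice of $\lambda$. For small $\varepsilon$, the even part of every first eigenfunction of $K^\varepsilon$ must therefore vanish.
\end{proof}

\subsection{Closing the gap}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $\mathcal K$ be the class of bounded convex domains in $\R^d$ that are centrally symmetric about the origin and $\mathcal R$-invariant. For $K\in\mathcal K$, let $\lambda^\pm(K)$ be the minimum of the Rayleigh quotient over functions with $u\circ\mathcal R=\pm u$. Both numbers are eigenvalues, with orthogonal eigenfunctions, and the smaller one is $\lambda_1(K)$. By monotonicity and scaling, both are continuous on $\mathcal K$ in Hausdorff distance.

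For $d=3$, Proposition~\ref{prop:odd} gives $K\in\mathcal K$ with $\lambda^-(K)<\lambda^+(K)$. The proof of \eqref{eq:product} respects each parity class. Products with long intervals therefore give such a $K$ for every $d\ge3$.

Approximate $K$ by smooth convex domains of positive curvature, and take their Minkowski averages over the group generated by $\mathcal R$ and $-\mathrm{Id}$. We obtain a smooth, positively curved $\Omega'\in\mathcal K$ with $\lambda^-(\Omega')<\lambda^+(\Omega')$. This proves (ii).

The unit ball $B_1$ has a simple first eigenvalue with a positive eigenfunction, so $\lambda^+(B_1)<\lambda^-(B_1)$. The domains $(1-\theta)\Omega'+\theta B_1$, $0\le\theta\le1$, belong to $\mathcal K$ and are smooth and positively curved. By the intermediate value theorem, one of them satisfies $\lambda^+=\lambda^-$. On this domain $\lambda_1=\lambda_2$, which proves (i).
\end{proof}

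\subsection{A consequence for orders below one}\label{sec:low}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:low}}]
Let $0<s<1$, and suppose that \eqref{eq:BM} fails in $\R^{d-1}$. By homogeneity, there are two convex domains with first eigenvalue one that have a Minkowski combination with a larger first eigenvalue. Restricting to a subsegment of these combinations, we find $K_0,K_1$ such that
\[
E_\mu(y):=\lambda_1\bigl((1-y)K_0+y\mu K_1\bigr)
\]
satisfies $E_1(0)=E_1(1)=1$ and $E_1>1$ on $(0,1)$. Fix small $\theta,c>0$ such that
\begin{equation}\label{eq:barrier}
E_\mu\ge\min_{[0,1]}E_\mu+c\quad\text{on }[\tfrac15,\tfrac45],\qquad|\mu-1|\le\theta.
\end{equation}

\step{Step 1. Balancing two wells.}
The domain
\[
\Omega=\{(x,z):0<x<L,\ z\in(1-x/L)K_0+(x/L)\mu K_1\}
\]
is convex, with $r\asymp1$ and $D\asymp L$. Let $\Omega_0$ and $\Omega_1$ be its parts where $x<2L/5$ and $x>3L/5$. Slicing and product trial functions show that, as $L\to\infty$, the first eigenvalues of $\Omega$, $\Omega_0$ and $\Omega_1$ tend to the minima of $E_\mu$ over $[0,1]$, $[0,2/5]$ and $[3/5,1]$. The convergence is uniform for $|\mu-1|\le\theta$.

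By homogeneity, $E_\mu(y)\ge(1-y+y\mu)^{-2s}$, with equality at $y=0,1$. For large $L$, the difference $\lambda_1(\Omega_0)-\lambda_1(\Omega_1)$ thus has opposite signs at $\mu=1\pm\theta$. Choose $\mu$ so that the two eigenvalues have a common value $\lambda_*$. Testing with their eigenfunctions and using \eqref{eq:kernel}, we get
\[
\lambda_2(\Omega)\le\lambda_*+CL^{1-d-2s}=\lambda_*+o(L^{-2}).
\]

\step{Step 2. The first eigenvalue.}
Let $u$ be the normalized ground state of $\Omega$. By \eqref{eq:barrier}, its $L^2$ mass $\mathfrak m$ in $\{L/5<x<4L/5\}$ tends to zero. Choose $0\le g_0\le1$ with $g_0=1$ for $x\le3L/10$, $g_0=0$ for $x\ge2L/5$, and $|g_0'|\le C/L$. Put $g_1(x)=g_0(L-x)$. The Gagliardo representation of $\Es$ gives
\begin{align*}
\bigl(\lambda_*-\lambda_1(\Omega)\bigr)\norm{g_iu}_2^2
&\le\frac{|c_{d,s}|}2\iint_{\Omega\times\Omega}\frac{(g_i(x)-g_i(x'))^2\,u(x,z)\,u(x',z')}{|(x,z)-(x',z')|^{d+2s}}\\
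&\le CL^{-2}\mathfrak m+CL^{1-d-2s}.
\end{align*}
Here we split the integral at $|x-x'|=L/10$, and used the boundedness of the sections and $d+2s>3$. Since $\norm{g_0u}_2^2+\norm{g_1u}_2^2\to1$, it follows that $\lambda_1(\Omega)\ge\lambda_*-o(L^{-2})$. Hence $\Gamma_s(\Omega)=o(L^{-2})$, contrary to \eqref{eq:conj}.
\end{proof}

\end{document}
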